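# Convex Forests without Computable Shortest Escape Paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quickest sure way out of a circular forest is a straight line. For a general convex forest, Canel has shown that the *length* of a shortest escape path can be computed. He has asked whether the same holds for the path itself, perhaps under a smoothness hypothesis.

We answer in the negative: there is a computable convex forest, with $C^\infty$ boundary of positive curvature, none of whose shortest escape paths is computable. In fact every non-empty closed subset of the unit interval arises, effectively, as the solution set of a smooth convex forest. Bellman's problem for planar convex forests is therefore Weihrauch equivalent to Weak Kőnig's Lemma.

## 1 Introduction

A hiker knows the shape of a forest, but neither her position nor her heading. Bellman [Bell56] asked for a shortest walk that is certain to reach the boundary; see the survey [FiWe04]. For convex forests, and with the usual notions of computable analysis [Weih00], this amounts to the following

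**Definition 1.1.** A *forest* is a compact convex set $K\subseteq\mathbb R^2$ with non-empty interior $K^\circ$. A *path* is a Lipschitz map $\gamma:[0,1]\to\mathbb R^2$ of constant speed; its length is denoted by $\ell(\gamma)$. A *motion* is a rotation followed by a translation. A path *escapes* from $K$ if no motion maps it into $K^\circ$. The least length of an escape path is denoted by $L(K)$. Two paths are *congruent* if they differ by an isometry of the plane and, possibly, by reversal.

A forest is presented to a Turing machine by its signed distance function $s_K$, negative inside and positive outside. A path is presented by rational polygonal approximations of uniform error $2^{-n}$.

Shortest escape paths exist by the Arzelà–Ascoli Theorem. All forests constructed below have an axis of symmetry, so it makes no difference whether motions may include reflections.

### 1.1 Computability of the Optimal Length

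Recall that a closed set is *co-r.e.* if one can enumerate basic open balls exhausting its complement. Let $\Lambda$ denote the computably compact space of 1-Lipschitz maps $[0,1]\to\mathbb R^2$ starting at $0$. Canel [Cane26, Section 4] has established

**Fact 1.2.** *From a forest $K$ one can compute the number $L=L(K)$, and enumerate the complement of the closed set $\{\gamma\in\Lambda: L\gamma\text{ escapes from }K\}$.*

*Proof.* Find an interior point, and a circle about it on which $s_K>0$. The disc so obtained contains $K$. The function
$$\ell\;\mapsto\;\max_{\gamma\in\Lambda}\;\min_A\;\max_{s}\;s_K\big(A(\ell\gamma(s))\big)$$
is computable, where $A$ ranges over the motions taking $0$ into the disc. It is negative for $\ell<L$. It is positive for $\ell>L$ because, by convexity, a properly enlarged escape path does not fit into $K$. Hence $L$ is computable. Failure to escape is semi-decidable, being expressed by negativity of the inner minimum. ∎

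Such negative information about a set need not yield any of its elements:

**Fact 1.3.**

a) *There is a non-empty co-r.e. closed $C\subseteq[0,1]$ without computable points* [KrLa57, Spec59].

b) *There is even such a set all of whose elements have PA degree, that is, compute a complete consistent extension of Peano Arithmetic. The oracles of PA degree have measure zero* [JoSo72].

For b), embed the class of these extensions into Cantor's Middle Third set.

It has remained open whether the geometry of Bellman's problem admits such behaviour. In [Cane26, Section 4.2] Canel asks whether some algorithm computes a shortest escape path from $s_K$. He notes that a certain rectangle has two different solutions; both, however, are computable. He also suggests that a $C^2$ or piecewise linear boundary might force isolated solutions, which a computer could then approximate.

## 2 Prescribing the Shortest Escape Paths

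Our main result is the following

**Theorem 2.1.** *There is a computable family $(T_t)_{t\in[0,1]}$ of mirror-symmetric paths of three segments, all of the same length and with $t\mapsto\operatorname{diam}T_t$ strictly monotone, such that the following holds.*

a) *For every non-empty closed $C\subseteq[0,1]$ there is a forest $K_C$, with $C^\infty$ boundary of positive curvature, whose shortest escape paths are exactly the paths congruent to some $T_t$ with $t\in C$.*

b) *Such a forest can be computed from any enumeration of open rational intervals exhausting the complement of $C$.*

**Corollary 2.2.**

a) *Some computable forest with $C^\infty$ boundary of positive curvature has no computable shortest escape path. None of these paths even has a computable diameter.*

b) *This forest can be chosen such that every presentation of a shortest escape path has PA degree. In particular, no randomized algorithm produces one with positive probability.*

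c) *Finding a shortest escape path of a given forest is Weihrauch equivalent to Weak Kőnig's Lemma. The same holds for the restriction to forests with $C^\infty$ boundary of positive curvature.*

Here two problems are *Weihrauch equivalent* if each can be solved by one call to the other, with computable pre- and post-processing.

*Proof (Corollary 2.2).* From a path congruent to $T_t$ one can compute its diameter and then, by strict monotonicity, $t$. This remains true if merely the image of the path is given, in the Hausdorff metric and up to motions, as in [Cane26]. Claims a) and b) thus follow from Fact 1.3.

Finding a point in a non-empty closed subset of $[0,1]$, given an enumeration of its complement, is equivalent to Weak Kőnig's Lemma. The same task in any computably compact metric space reduces to that lemma; see [BdBP12]. So Theorem 2.1 gives the lower bound in c), and Fact 1.2 the upper bound. ∎

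Any forest as in a) must be highly degenerate. This follows from the isolated-point argument, given for Euclidean sets in [LeZi08, Section 2.1]:

**Observation 2.3.** *If a computable forest has fewer than continuum many pairwise non-congruent shortest escape paths, then it has a computable one.*

*Proof.* The solutions starting at $0$, taken modulo rotation, form a compact metric space of cardinality less than the continuum. It therefore has an isolated point. Represent this point by a path $\gamma$ such that, for some rational $s$, the value $\gamma(s)$ lies on the positive horizontal axis. The solutions whose value at $s$ lies on the non-negative horizontal axis form a co-r.e. closed subset of a computably compact space. In it $\gamma$ is isolated, hence computable. ∎

The proof of Theorem 2.1 has three stages. Section 3 exhibits a rhombus with a whole interval of solutions. These touch flat sides, where convexity leaves no room for local changes. Section 4 shows that a slight distortion of the rhombus confines all solutions near one interior member of that interval. Section 5 then bends the boundary so as to restore an interval of solutions. They now end on a curved arc, where outward bumps can eliminate the unwanted ones.

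Throughout, forests converge in the Hausdorff metric and paths converge uniformly. Statements about sequences will be applied freely to subsequences.

**Lemma 2.4.** *Let forests $K_k$ converge to a forest $K$.*

a) *If $z_k\to z\in K^\circ$, then $z_k\in K_k^\circ$ for large $k$. Hence a limit of escape paths from the $K_k$ escapes from $K$.*

b) *We have $L(K_k)\to L(K)$. Any sequence of shortest escape paths of the $K_k$ has, after translations, a subsequence converging to a shortest escape path of $K$.*

*Proof.* Assume $0\in K^\circ$. Convexity gives $(1-o(1))K\subseteq K_k\subseteq(1+o(1))K$. This implies a) and, since $L$ is monotone and homogeneous, $L(K_k)\to L(K)$. Arzelà–Ascoli yields an $L(K)$-Lipschitz limit. It escapes from $K$, and so has length $L(K)$ and constant speed. ∎

## 3 The Rhombus and its Staples

Identify $\mathbb R^2$ with $\mathbb C$, write $\langle\cdot,\cdot\rangle$ for the real inner product, and let $h_X(n):=\max_{z\in X}\langle n,z\rangle$. Put $\nu:=e^{i\pi/3}$, so that $\nu+\bar\nu=1$, and
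$$n_0:=-\nu,\quad n_1:=-\bar\nu,\quad n_2:=\nu,\quad n_3:=\bar\nu,\qquad R:=\{z:\langle n_j,z\rangle\le\tfrac14\text{ for all }j\}.$$
This is the $60^\circ$ rhombus with long diagonal $[-\frac12,\frac12]$. By *side $j$* we mean the side with outer normal $n_j$.

For $0\le a<\frac12$ write $m:=1-2a$. The *staple* $S_a$ is the polygonal path of length 1 with vertices
$$P_0:=-\frac{1-a}{2}-\frac{ia}{2\sqrt3},\qquad P_1:=P_0+a\nu,\qquad P_2:=P_1+m,\qquad P_3:=P_2+a\bar\nu .$$
The vertex $P_j$ lies on side $j$ and is the only point of $S_a$ maximizing $\langle n_j,\cdot\rangle$.

Let $\sigma z:=-\bar z$ and $\gamma^*(s):=\sigma\gamma(1-s)$. Then $S_a^*=S_a$ and $\sigma n_j=n_{3-j}$. A forest $K$ symmetric about the real axis satisfies $\sigma K=-K$.

That $L(R)=1$ is due to Gerriets and Poole [GePo74]. We need all cases of equality:

**Proposition 3.1.** *Let $a_*:=1-1/\sqrt3\approx0.423$.*

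a) *The shortest escape paths of $R$ are exactly the paths congruent to some $S_a$ with $0\le a\le a_*$.*

b) *For $a<a_*$, the only motions mapping $S_a$ into $R$ are $\pm\mathrm{id}$.*

In particular a polygon may have no isolated solution, even up to congruence.

*Proof.* Let $w(\theta)$ denote the width of a path in direction $e^{i\theta}$. Since $R$ is the intersection of two strips of width $\frac12$, a path fits into $R^\circ$ if and only if $w(\theta)<\frac12$ and $w(\theta+\frac\pi3)<\frac12$ for some $\theta$.

For $S_a$ we have $w(\pi-\theta)=w(\theta)$ and
$$w(\theta)=\begin{cases}(1-a)\cos\theta & 0\le\theta\le\frac\pi6,\\ a\cos(\theta-\frac\pi3)+m\cos\theta&\frac\pi6\le\theta\le\frac\pi2.\end{cases}$$
If $a>a_*$, then $w(\frac\pi6)$ and $w(\frac\pi2)$ are both less than $\frac12$, so $S_a$ does not escape.

Let $a\le a_*$. Then $w(\frac\pi6)\ge\frac12=w(\frac\pi3)$. Moreover $w$ is strictly concave on $[\frac\pi6,\frac\pi3]$ and strictly decreasing on $[\frac\pi3,\frac\pi2]$. Therefore
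$$w>\tfrac12\ \text{ on }\ (\tfrac\pi6,\tfrac\pi3),\qquad w<\tfrac12\ \text{ on }\ (\tfrac\pi3,\tfrac{2\pi}3).\tag{1}$$
For $a<a_*$, the set $\{w\le\frac12\}$ is exactly $[\frac\pi3,\frac{2\pi}3]$ modulo $\pi$. A motion mapping $S_a$ into $R$ must thus rotate by $0$ or $\pi$. Both relevant widths then equal $\frac12$, which determines the translation. This proves b) and shows that $S_a$ escapes. By Lemma 2.4a), so does $S_{a_*}$.

Now let $\gamma$ be any escape path of length at most 1. Consider the closed set
$$\Omega:=\{u:\ |u|=1,\ \langle u,\gamma(s')-\gamma(s)\rangle\ge\tfrac12\text{ for some }s\le s'\}.$$
The directions of width at least $\frac12$ are those in $\Omega\cup-\Omega$. If all angles between elements of $\Omega$ were less than $\frac{2\pi}3$, then $\Omega$ would lie in an arc shorter than $\frac{2\pi}3$. The complement of $\Omega\cup-\Omega$ would then contain an arc longer than $\frac\pi3$, and $\gamma$ would fit into $R^\circ$.

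Hence there are $u,u'\in\Omega$ with $|u+u'|\le1$. Let $I,I'$ be parameter intervals witnessing their membership, and put $t:=\mathbf 1_Iu+\mathbf 1_{I'}u'$. Then
$$1\;\le\;\int_I\langle u,\gamma'\rangle+\int_{I'}\langle u',\gamma'\rangle\;=\;\int_0^1\langle t,\gamma'\rangle\;\le\;1 .$$
So both integrals on the left equal $\frac12$, and $|t|=1$ and $\gamma'=t$ almost everywhere.

If $|I\cap I'|=0$, then $\gamma$ consists of the two segments $u/2$ and $u'/2$ and has diameter $\frac12$. Its width equals $\frac12$ in only finitely many directions, so it does not escape.

Thus $|I\cap I'|>0$ and $|u+u'|=1$. The two integrals now give
$$|I\setminus I'|+\tfrac12|I\cap I'|=\tfrac12=|I'\setminus I|+\tfrac12|I\cap I'| .$$
With $a:=|I\setminus I'|$, the path has edges $au$, $(1-2a)(u+u')$, $au'$, in this or the opposite order. It is congruent to $S_a$. ∎

### 3.1 Escaping from Nearby Forests

For a reason that will appear in Section 4, we fix
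$$a_0:=\frac{9-\sqrt{21}}{12}\approx0.368,\qquad S:=S_{a_0}.$$
From now on $P_0,\dots,P_3$ denote the vertices of $S$. Each lies in the relative interior of its side, and the rest of $S$ lies in $R^\circ$.

**Definition 3.2.** Let $K_k\to R$ and $\gamma_k\to S$. Call $(\gamma_k)$ *pinned* in $(K_k)$ if there are motions $A_k\to\mathrm{id}$ and, for $j=0,\dots,3$, points $p_{k,j}\to P_j$ on $\gamma_k$ such that $A_kp_{k,j}\notin K_k^\circ$ for large $k$.

**Lemma 3.3.** *Let $K_k\to R$ and $\gamma_k\to S$.*

a) *If $(\gamma_k)$ is pinned in both $(K_k)$ and $(-K_k)$, then $\gamma_k$ escapes from $K_k$ for large $k$.*

b) *If each $\gamma_k$ escapes from $K_k$, then $(\gamma_k)$ is pinned in both.*

c) *If each $\gamma_k$ is a shortest escape path of $K_k$, then for large $k$ it consists of three segments, with vertices tending to $P_0,\dots,P_3$.*

*Proof.* Describe the motion $z\mapsto e^{i\omega}z+c$ by $(\omega,c)\in\mathbb R\times\mathbb C$, and consider the linear forms
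$$\mu_j(\omega,c):=\langle n_j,\,i\omega P_j+c\rangle .$$
They satisfy $\mu_0+\mu_2=\frac{\sqrt3}2(1-2a_0)\,\omega=-(\mu_1+\mu_3)$. So their sum vanishes, and their only common zero is $0$. Consequently
$$\text{any three }\mu_j\text{ are independent, and only }(\omega,c)=0\text{ satisfies all four inequalities }\mu_j\le0.\tag{2}$$

We also note the following. If $p_k\to P_j$ and $p_k\notin K_k^\circ$, there are unit vectors $n^{(k)}$ with $\langle n^{(k)},p_k\rangle\ge h_{K_k}(n^{(k)})$. These *separating normals* tend to $n_j$, the only outer normal of $R$ at $P_j$.

a) Suppose that motions $M_k$ map $\gamma_k$ into $K_k^\circ$ for infinitely many $k$. By Proposition 3.1b), a subsequence tends to $\pm\mathrm{id}$. Passing to $-M_k$ and $-K_k$ if necessary, assume that it tends to $\mathrm{id}$.

The motion $M_kA_k^{-1}=(\omega_k,c_k)$ takes each $A_kp_{k,j}$ into $K_k^\circ$. It therefore strictly decreases the inner product with the corresponding separating normal. Divide these four inequalities by $|\omega_k|+|c_k|$ and pass to a limit. The result is some $(\omega,c)\ne0$ with all $\mu_j\le0$, contradicting (2).

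b) Since $\gamma_k$ also escapes from $-K_k$, it suffices to treat $K_k$. Let $D_j$ be closed discs about the $P_j$, so small that $D_j$ misses the lines through the other three sides. By (2), the set $\Delta:=\{\mu_j\ge-\eta\text{ for all }j\}$ is a tetrahedron of motions, of size $O(\eta)$. For small $\eta>0$:

- For every $A\in\Delta$, the points of $AS$ outside $\bigcup_jD_j^\circ$ lie in $R^\circ$.
- For $A$ on the facet $\mu_j=-\eta$, also $AS\cap D_j\subseteq R^\circ$. Indeed $h_{AS}(n_j)=\langle n_j,AP_j\rangle=\frac14-\eta+O(\eta^2)$.

By compactness and Lemma 2.4a), both statements hold for $\gamma_k$ and $K_k$ in place of $S$ and $R$ once $k$ is large. Hence the four closed sets
$$\{A\in\Delta:\ A\gamma_k\cap D_j\not\subseteq K_k^\circ\},\qquad j=0,\dots,3,$$
cover $\Delta$, and the $j$-th one misses the $j$-th facet. By the lemma of Knaster, Kuratowski and Mazurkiewicz [KKM29], any such sets have a common point. As the discs and $\eta$ can be taken arbitrarily small, the claim follows.

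c) We drop the index $k$. By b) there are moved copies $K'$ of $K$ and $K''$ of $-K$, both tending to $R$, and unit vectors $n_j',n_j''\to n_j$ with
$$h_\gamma(n_j')\ge h_{K'}(n_j'),\qquad h_\gamma(n_j'')\ge h_{K''}(n_j'').$$
Let these maxima over $\gamma$ be attained at $p_j'$ and $p_j''$. The parameters of both points tend to that of $P_j$ on $S$. Put $d_j:=|p_j'-p_j''|$ and $\beta_j:=|n_j'-n_j''|$. Maximality gives
$$0\le\langle n_j',p_j'-p_j''\rangle\le\beta_jd_j,\qquad 0\le\langle n_j'',p_j''-p_j'\rangle\le\beta_jd_j .$$
So $p_j'-p_j''$ is parallel to side $j$ up to an error $o(1)d_j$. Moreover, for large $k$, the point
$$q_j:=\tfrac12(p_j'+p_j'')+\beta_jd_j\,n_j$$
satisfies $\langle n_j',q_j\rangle\ge h_\gamma(n_j')$ and $\langle n_j'',q_j\rangle\ge h_\gamma(n_j'')$. It is thus interior to neither $K'$ nor $K''$. By a), the polygonal path $Q:=q_0q_1q_2q_3$ escapes from $K$.

The polygon inscribed in $\gamma$ through the eight points $p_j',p_j''$ consists of four short chords, of lengths $d_j$, and three long ones. Each edge of $S$ at $P_j$ makes an angle of at least $\frac\pi6$ with side $j$. Moving an end of a long chord to $q_j$ therefore lengthens that chord by at most $(\frac{\sqrt3}2+o(1))\,d_j/2$. At most two ends are moved to each $q_j$, so
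$$\ell(Q)\;\le\;\ell(\gamma)-\Big(1-\tfrac{\sqrt3}2-o(1)\Big)\sum_jd_j .$$
Minimality of $\gamma$ forces all $d_j=0$. Then $Q$ is inscribed in $\gamma$ and has the same length, whence $\gamma=Q$. ∎

## 4 Kites

We now sharpen one tip of the rhombus and blunt the other. For $0<\varepsilon\le1$ let $\kappa_\pm:=\sqrt3\pm\varepsilon$ and
$$N_0:=-1-i\kappa_-,\quad N_1:=-1+i\kappa_-,\quad N_2:=1+i\kappa_+,\quad N_3:=1-i\kappa_+ .$$
The kite $Z_\varepsilon:=\{z:\langle N_j,z\rangle\le\frac12\text{ for all }j\}$ is symmetric about the real axis. As $\varepsilon\to0$, we have $N_j\to2n_j$ and $Z_\varepsilon\to R$.

**Proposition 4.1.** *Let $\varepsilon_k\to0$ and let $\gamma_k$ be a shortest escape path of $Z_{\varepsilon_k}$. Then suitable congruent copies of the $\gamma_k$ converge to $S$.*

The tie among the staples is broken at order $\varepsilon^2$, by the function
$$\Phi(a):=\frac{a^2}{72m^2}-\frac{a^2}{12m},\qquad\Phi'(a)=-\frac{a\,(12a^2-18a+5)}{36m^3},\qquad m=1-2a .$$
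Its unique minimum on $[0,\frac12)$ is at $a_0$.

*Proof (Proposition 4.1).* By Lemma 2.4 and Proposition 3.1 we may assume $\gamma_k\to S_a$ for some $a\le a_*$, and must show $a=a_0$. Again we drop the index $k$.

*Step 1: circumscribed kites.* For an angle $\theta$ put $h_j:=h_\gamma(e^{i\theta}N_j)$. Call $\theta$ *balanced* for $\gamma$ if
$$\frac{h_2-h_3}{\kappa_+}-\frac{h_1-h_0}{\kappa_-}=0.\tag{3}$$
In this case $h_j=\langle N_j,c\rangle+\varrho/2$ for all $j$, where
$$\varrho:=\tfrac12\sum_jh_j,\qquad c:=\frac{h_2+h_3-h_0-h_1}4+i\,\frac{h_2-h_3}{2\kappa_+}.$$
So $e^{-i\theta}\gamma-c$ lies in $\varrho Z_\varepsilon$ and touches all four sides. If $\gamma$ escapes, then $\varrho\ge1$.

The left side of (3) converges uniformly in $\theta$ to $\frac2{\sqrt3}\big(w(\frac\pi3+\theta)-w(\frac\pi3-\theta)\big)$, where $w$ is the width of $S_a$. By (1) this changes sign at $0$. Hence $\gamma$ has a balanced angle tending to $0$, and so does the escape path $\gamma^*$. Rotating $\gamma$ rotates $\gamma^*$ the opposite way. After a rotation tending to the identity we may thus assume that one angle $\tau\to0$ is balanced for both.

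*Step 2: weighted normals.* For a real parameter $Y\to0$ define the positive weights
$$\lambda_0,\lambda_1:=\frac14\pm\frac{Y}{2\kappa_-},\qquad\lambda_2,\lambda_3:=\frac14\pm\frac{Y}{2\kappa_+},$$
with the upper sign for $\lambda_0$ and $\lambda_2$. Put
$$f_j:=\lambda_je^{i\tau}N_j,\qquad f_j^*:=\sigma f_{3-j},\qquad g_j:=f_j+f_j^* .$$
Both $f_j$ and $f_j^*$ tend to $n_j/2$. Since $f_2+f_3=e^{i\tau}(\frac12+iY)=-(f_0+f_1)$, the eight vectors $f_j,f_j^*$ sum to zero. By (3), $\sum_jh_\gamma(f_j)=\varrho/2$ independently of $Y$. Likewise $\sum_jh_\gamma(f_j^*)=\varrho^*/2$, where $\varrho^*$ belongs to $\gamma^*$.

For each of the eight vectors $f$ choose a *contact time* at which $\langle f,\gamma\rangle$ is maximal. Let $t(s)$ be the sum of those $f$ whose contact time exceeds $s$. Then
$$\frac{\varrho+\varrho^*}2=\int_0^1\langle t,\gamma'\rangle .\tag{4}$$

We have $g_0=\sigma g_3$ and $g_1=\sigma g_2$, and direct calculation gives
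$$\begin{aligned}g_2+g_3&=\cos\tau-2Y\sin\tau,\\ g_3&=e^{i\tau}\lambda_3(1-i\kappa_+)+e^{-i\tau}\lambda_0(1-i\kappa_-)\\&=\Big(\bar\nu+\frac{Y\varepsilon}{3-\varepsilon^2}\Big)\cos\tau+\Big(\frac\varepsilon2-Y-\frac{i\sqrt3\,Y}{3-\varepsilon^2}\Big)\sin\tau .\end{aligned}\tag{5}$$
Write $\zeta:=\varepsilon^2+\tau^2+Y^2$. Then $g_j=n_j+O(\zeta)$ for all $j$, and
$$|g_2+g_3|=1-\frac{\tau^2}2-2Y\tau+o(\zeta),\qquad|g_0|=|g_3|=1-\frac{\tau^2}2+\frac{\varepsilon\tau}4+\frac{Y\varepsilon}6+o(\zeta).\tag{6}$$

*Step 3: lower bound.* The contact times for $j=0,1,2,3$ tend to $0,\,a,\,1-a,\,1$, respectively. For large $k$, therefore, $t(s)$ is either a subsum of $f_2,f_2^*,f_3,f_3^*$ or the negative of a subsum of $f_0,f_0^*,f_1,f_1^*$.

Each of these tends to $(\alpha\nu+\beta\bar\nu)/2$ for some $\alpha,\beta\in\{0,1,2\}$. This limit has length less than 1, except for the subsums $g_j$, $g_0+g_1$ and $g_2+g_3$. Hence $|t|\le1+O(\zeta)$ everywhere. This includes the case $a=0$.

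Outside a set of measure $o(1)$, the function $t$ equals $-g_0$ on $(0,a)$, equals $g_2+g_3$ on $(a,1-a)$, and equals $g_3$ on $(1-a,1)$. Thus
$$\int_0^1|t|\;\le\;2a|g_3|+m|g_2+g_3|+o(\zeta).$$
By (4) we have $1\le\ell(\gamma)\int|t|$, so (6) yields
$$\ell(\gamma)\;\ge\;1+\frac{\tau^2}2-\frac{a\varepsilon\tau}2+Y\Big(2m\tau-\frac{a\varepsilon}3\Big)-o(\zeta).\tag{7}$$

*Step 4: upper bound.* Apply the constructions of Steps 1 and 2 to the fixed path $S=S^*$, with balanced angle $\tau_0\to0$ and scale $\varrho_0$. Let $m_0:=1-2a_0$. The contacts now occur exactly at the vertices, so (4) and (5) give
$$\begin{aligned}\varrho_0&=2a_0\langle g_3,\bar\nu\rangle+m_0(g_2+g_3)\\&=\cos\tau_0+\frac{a_0\varepsilon}2\sin\tau_0+Y\Big(\frac{a_0\varepsilon(\cos\tau_0+\varepsilon\sin\tau_0)}{3-\varepsilon^2}-2m_0\sin\tau_0\Big).\end{aligned}$$
The coefficient of $Y$ must vanish. Hence $\tau_0=a_0\varepsilon/(6m_0)+o(\varepsilon)$ and $\varrho_0=1-\Phi(a_0)\varepsilon^2+o(\varepsilon^2)$.

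The paths $S/\varrho_0$ are pinned in $Z_\varepsilon$ and, by symmetry, in $\sigma Z_\varepsilon=-Z_\varepsilon$. By Lemma 3.3a) they escape. Therefore
$$\ell(\gamma)\;\le\;1+\Phi(a_0)\varepsilon^2+o(\varepsilon^2).\tag{8}$$

*Step 5: comparison.* With $Y=0$, inequalities (7) and (8) imply $\tau=O(\varepsilon)$. Pass to a subsequence with $\tau/\varepsilon\to\xi$. Taking $Y=\upsilon\varepsilon$, we obtain
$$\Phi(a_0)\;\ge\;\frac{\xi^2}2-\frac{a\xi}2+\upsilon\Big(2m\xi-\frac a3\Big)\qquad\text{for every }\upsilon\in\mathbb R .$$
This forces $\xi=a/(6m)$, and then reads $\Phi(a_0)\ge\Phi(a)$. Thus $a=a_0$. ∎

## 5 Smooth Forests

By Lemma 2.4b) there are numbers $0<\eta_k<1/k$ with the following property. If a forest is within distance $\eta_k$ of $Z_{1/k}$, then each of its shortest escape paths is within $1/k$ of a shortest escape path of $Z_{1/k}$. Proposition 4.1 therefore implies

**Observation 5.1.** *If $K_k$ is within $\eta_k$ of $Z_{1/k}$, then any shortest escape paths of the $K_k$ converge, up to congruence, to $S$.*

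Fix closed discs $D_j$ about the $P_j$ such that $\langle n_j,\cdot\rangle$ strictly exceeds the other three forms on $D_j$. Take them so small that they and their mirror images in the real axis are pairwise disjoint. With the $N_j$ belonging to $\varepsilon=1/k$, and for an integer $M=M(k)$, let
$$F_k(z):=\frac1{2M}\log\sum_{j=0}^3\exp\Big(M\big(\langle N_j,z\rangle-\tfrac12\big)\Big),\qquad B_k:=\{F_k\le0\}.$$
The sum of exponentials has positive definite Hessian. For large $M$, the set $B_k$ is thus a computable forest with smooth boundary of positive curvature, symmetric about the real axis. On $D_j$ the other three summands are exponentially small in $M$ relative to the $j$-th. We may therefore choose $M(k)$ so large that $B_k$ is within $\eta_k/2$ of $Z_{1/k}$ and
$$F_k\to\langle n_j,\cdot\rangle-\tfrac14\quad\text{in }C^2(D_j)\quad\text{as }k\to\infty.\tag{9}$$

Near $P_3$ we use coordinates $(u,v)$ for the point $P_3+(v+iu)\bar\nu$. Let $r>0$ be rational and so small that the square $|u|,|v|\le2r$ lies in $D_3$; it will be decreased below, independently of $k$. Within this square and for large $k$, the forest $B_k$ is given by $v\le G_k(u)$. Here $G_k''<0$, and $G_k\to0$ in $C^2$.

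**Definition 5.2.** A sequence of $C^\infty$ functions $H_k$ on $[-2r,2r]$ is *admissible* if
$$H_k''<0,\qquad H_k=G_k\text{ outside }(-r,r),\qquad|H_k-G_k|<\eta_k/2,\qquad H_k\to0\text{ in }C^2 .$$
The forest $B_k[H_k]$ arises from $B_k$ by replacing the graph of $G_k$ with that of $H_k$, and likewise for the mirror image in the real axis.

The new boundary is a smooth simple closed curve of positive curvature, so $B_k[H_k]$ is indeed convex. It agrees with $B_k$ on $D_0$, $D_1$ and $D_2$, and Observation 5.1 applies to it.

### 5.1 Paths of Three Segments

Up to a motion, a three-segment path $Q_0Q_1Q_2Q_3$ near $S$ is determined by its edge lengths $a+b,\ \ell-2a,\ a-b$ and its clockwise turning angles $\varphi+\psi,\ \varphi-\psi$. Group these parameters as
$$x:=(\ell,a,\varphi),\qquad y:=(b,\psi).$$
Then $Q^*$ has parameters $(x,-y)$, and $S$ has parameters $(x_0,0)$ with $x_0:=(1,a_0,\frac\pi3)$.

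Move $Q$ so that $Q_0,Q_1,Q_2$ lie on $\partial B_k$. By (2), (9) and the Implicit Function Theorem, there is exactly one such position near $S$, for all large $k$ and all $(x,y)$ in a fixed neighbourhood of $(x_0,0)$. Denote the resulting coordinates of $Q_3$ by $U_k(x,y)$ and $V_k(x,y)$. These smooth functions converge in $C^2$ to the functions $U_\infty,V_\infty$ defined likewise for $R$.

Given an admissible sequence, let
$$X_k:=V_k-H_k\circ U_k .$$
This measures how far the last vertex protrudes from $B_k[H_k]$.

**Lemma 5.3.** *Let $(H_k)$ be admissible.*

a) *Let $(x_k,y_k)\to(x_0,0)$. For large $k$, the path with these parameters escapes from $B_k[H_k]$ if and only if $X_k(x_k,y_k)\ge0$ and $X_k(x_k,-y_k)\ge0$.*

b) *We have $V_\infty\le\ell-1$, with equality at the staples $S_a$. At $(x_0,0)$, the Hessian of $V_\infty$ is negative on every tangent vector with $\dot\ell=0$ and $(\dot\varphi,\dot b,\dot\psi)\neq0$.*

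c) *On a fixed ball about $(x_0,0)$ and for large $k$, the function $X_k$ is strictly concave in $y$.*

*Proof.* a) The two inequalities say that $Q$ and $Q^*$ are pinned in $B_k[H_k]$. Then $Q$ is also pinned in $-B_k[H_k]$, and Lemma 3.3a) applies.

If one inequality fails, then a congruent copy of $Q$ has its last vertex in the interior and the other three on the boundary. By (2) and (9), an arbitrarily small motion brings those three inside as well. By convexity the whole copy then lies in the interior.

b) Place $Q$ with $Q_j$ on side $j$ of $R$ for $j\le2$. Let $\ell_1,\ell_2,\ell_3$ be its edge lengths. Let $\delta_1,\delta_2,\delta_3$ be the angles by which its edges deviate from the directions $\nu,1,\bar\nu$. Then
$$\begin{aligned}1+V_\infty=\sum_j\langle n_j,Q_j\rangle&=\langle\nu,Q_1-Q_0\rangle+\langle1,Q_2-Q_1\rangle+\langle\bar\nu,Q_3-Q_2\rangle\\&=\ell-\sum_{j=1}^3\ell_j(1-\cos\delta_j).\end{aligned}$$
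This gives the first claim and shows that the Hessian at $(x_0,0)$ is $-\sum_j\ell_j\dot\delta_j^2$.

Suppose it vanishes on a vector with $\dot\ell=0$. Then all $\dot\delta_j=0$, hence $\dot\varphi=\dot\psi=0$. Differentiating the contact condition
$$\tfrac12=\langle\nu,Q_2-Q_0\rangle=(a+b)\cos\delta_1+(\ell-2a)\cos(\tfrac\pi3-\delta_2)$$
yields $\dot b=0$.

c) This follows from b), because $X_k\to V_\infty$ in $C^2$. ∎

### 5.2 The Envelope of the Symmetric Paths

Now let $y=0$. As $a$ varies, the last vertex of $S_a$ slides along side 3 with non-zero speed. So $\partial_aU_\infty\ne0$ at $(x_0,0)$, and for large $k$ and $k=\infty$ we may replace the coordinate $a$ by $u=U_k(x,0)$. Write
$$V_k(x,0)=W_k(\ell,u,\varphi).$$
Then $W_k\to W_\infty$ in $C^2$ near $(1,0,\frac\pi3)$.

By Lemma 5.3b), $V_\infty-\ell$ has a critical point at $(x_0,0)$, so its Hessian there transforms as a quadratic form. At $(1,0,\frac\pi3)$ we thus get
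$$\partial_\ell W_\infty=1,\qquad\partial_\varphi W_\infty=0,\qquad\partial_\varphi^2W_\infty<0 .$$
Restrict $\varphi$ to a small closed interval about $\frac\pi3$, and then decrease $r$. For large $k$ and $|\ell-1|,|u|\le r$, we then have $\partial_\ell W_k>0$ and $\partial_\varphi^2W_k<0$, and
$$E_k(\ell,u):=\max_\varphi W_k(\ell,u,\varphi)$$
is attained at a unique interior point $\varphi_k(\ell,u)$. Both functions are smooth, and $E_k$ is strictly increasing in $\ell$.

The Implicit Function Theorem gives $\varphi_k\to\varphi_\infty$ in $C^1$. The first derivatives of $E_k$ are those of $W_k$ evaluated at $\varphi_k$, so $E_k\to E_\infty$ in $C^2$. By Lemma 5.3b), $E_\infty(1,\cdot)=0$ and $\varphi_\infty(1,\cdot)=\frac\pi3$.

Let $L_k:=L(B_k)$, which tends to 1. Define the *envelope*
$$e_k(u):=E_k(L_k,u),\qquad\text{so that }e_k\to0\text{ in }C^2 .$$
Let $\Gamma_k(u)$ denote the symmetric path with coordinates $(L_k,u,\varphi_k(L_k,u))$. In its position described above, it ends at $(u,e_k(u))$.

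**Lemma 5.4.** *After a final decrease of $r$, the following holds.*

a) *For large $k$ we have $e_k\le G_k$ on $[-r,r]$.*

b) *Let $(H_k)$ be admissible with $H_k\ge e_k$ on $[-r,r]$. Let $\gamma_k$ be a shortest escape path of $B_k[H_k]$, and suppose $\ell(\gamma_k)\le L_k$. Then there are $u_k\to0$ such that, for large $k$, the path $\gamma_k$ is congruent to $\Gamma_k(u_k)$ and $H_k(u_k)=e_k(u_k)$.*

c) *There are $u_k\to0$ with $G_k(u_k)=e_k(u_k)$ for large $k$.*

*Proof.* a) If no $r$ works, then $e_k(u_k)>G_k(u_k)$ along a subsequence with $u_k\to0$. Choose $\ell_k<L_k$ with $\ell_k\to1$ and $E_k(\ell_k,u_k)>G_k(u_k)$. Lemma 5.3a) with $H_k=G_k$ yields escape paths of $B_k$ shorter than $L_k$, a contradiction.

b) By Observation 5.1 and Lemma 3.3c), $\gamma_k$ is congruent to a three-segment path with parameters $(x,y)\to(x_0,0)$. Put $u:=U_k(x,0)$, which tends to $0$. Lemma 5.3a) and c) give
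$$\begin{aligned}0\;\le\;\tfrac12\big(X_k(x,y)+X_k(x,-y)\big)\;&\le\;X_k(x,0)\;=\;W_k(\ell,u,\varphi)-H_k(u)\\&\le\;E_k(\ell,u)-H_k(u)\;\le\;e_k(u)-H_k(u)\;\le\;0 .\end{aligned}$$
So equality holds throughout. This means, in turn, that $y=0$, that $\varphi=\varphi_k(\ell,u)$, that $\ell=L_k$, and that $H_k(u)=e_k(u)$.

c) Apply b) to $H_k=G_k$. ∎

It remains to make the boundary follow the envelope precisely over a copy of $C$.

*Proof (Theorem 2.1).* *Step 1: an interval of contact.* Fix a large $k$ and take $u_k$ from Lemma 5.4c). The function $d:=G_k-e_k\ge0$ vanishes at $u_k$. Hence
$$d(u)=O(|u-u_k|^2),\qquad d'(u)=O(|u-u_k|),\qquad e_k''(u_k)\le G_k''(u_k)<0 .$$
We use the standard logarithmic cut-off. Let $\chi_0:\mathbb R\to[0,1]$ be computable and smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For an integer $N$ put
$$\chi(u):=\chi_0\big(-\tfrac1N\log|u-u_k|\big),\qquad\chi(u_k):=1 .$$
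This function equals 1 near $u_k$ and vanishes for $|u-u_k|\ge e^{-N}$. Its first and second derivatives are $O\big(N^{-1}|u-u_k|^{-1}\big)$ and $O\big(N^{-1}|u-u_k|^{-2}\big)$. As $N\to\infty$, the function $\hat G_k:=G_k-\chi d$ therefore tends to $G_k$ in $C^1$, and
$$\hat G_k''=(1-\chi)G_k''+\chi e_k''+O(1/N).$$
So we may fix $N\ge k$ with
$$\hat G_k''<0,\qquad|\hat G_k-G_k|<\eta_k/2,\qquad\|\hat G_k\|_{C^2}<\|G_k\|_{C^2}+\|e_k\|_{C^2}+1/k.\tag{10}$$
These strict inequalities survive a small shift of $\chi$ making its centre rational, which we now perform.

On $[-r,r]$, the function $\hat G_k$ is a pointwise convex combination of $G_k$ and $e_k$, so $\hat G_k\ge e_k$. Equality holds on some non-degenerate closed rational interval $J_k$ on which $\chi=1$. These intervals tend to $\{0\}$. Let $\iota_k:[0,1]\to J_k$ be the increasing affine bijection.

*Step 2: bumps.* Let $C\subseteq[0,1]$ be closed and non-empty. From an enumeration of its complement obtain non-empty open rational intervals $I_1,I_2,\dots$, repetitions allowed, with union $(-r,r)\setminus\iota_k(C)$. For each $n$ compute a smooth function $b_n\ge0$, positive exactly on $I_n$, whose derivatives of orders $0,\dots,n+2$ are bounded by $2^{-n}$. Put
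$$H_{k,C}:=\hat G_k+c_k\sum_{n\ge1}b_n .$$
Here $c_k>0$ is rational, independent of $C$, and so small that (10) always holds for $H_{k,C}$ as well. Then $H_{k,C}$ is $C^\infty$ and at least $e_k$ on $[-r,r]$. Within $(-r,r)$ it equals $e_k$ exactly on $\iota_k(C)$.

*Step 3: choice of $k$.* We claim that for all large $k$, all $C$ and all enumerations, the shortest escape paths of $B_k[H_{k,C}]$ are exactly those congruent to some $\Gamma_k(u)$ with $u\in\iota_k(C)$.

Otherwise pick counterexamples $C_k$ for infinitely many $k$. The sequence $(H_{k,C_k})$ is admissible by (10). By Lemma 5.3a), for any choice of $u_k\in\iota_k(C_k)$, the paths $\Gamma_k(u_k)$ eventually escape. So for large $k$ all $\Gamma_k(u)$ with $u\in\iota_k(C_k)$ escape, and the optimal length is at most $L_k$. By Lemma 5.4b), any chosen shortest escape paths are eventually congruent to paths of this form. As all $\Gamma_k(u)$ have the same length, $C_k$ is no counterexample for large $k$. This proves the claim.

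The diameter of $S$ is attained only by its two end points, because
$$|P_2-P_0|^2=a_0^2+a_0m_0+m_0^2<(a_0+m_0)^2=|P_3-P_0|^2 .$$
For large $k$ and $u$ near $0$, the diameter of $\Gamma_k(u)$ is therefore $L_k-2a+2a\cos\varphi$. As a function of $u$ this converges in $C^1$ to $1-a(u)$, where $S_{a(u)}$ is the staple ending at $(u,0)$. The limit has non-zero derivative. Hence the diameter is strictly monotone on $J_k$ for large $k$.

Fix one $k$ large enough for all of the above, and define
$$T_t:=\Gamma_k(\iota_k(t)),\qquad K_C:=B_k[H_{k,C}].$$
This establishes a).

*Step 4: effectivity.* Apart from $C$, the construction depends on finitely many rational constants, which a machine can store. The function $F_k$ is computable, and so is $L_k$ by Fact 1.2. The functions $G_k,U_k,V_k,W_k,\varphi_k$ arise successively from unique zeros or unique maximizers of computable functions within fixed compact boxes. A co-r.e. singleton in such a box is computable, uniformly in parameters [Weih00]. So these functions are computable, and with them $e_k$, $\hat G_k$ and $t\mapsto T_t$.

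The series in Step 2 converges at a known rate, so $H_{k,C}$ is computable from the given enumeration. Outside the square $|u|,|v|\le r$ and its mirror image, the sign of $F_k$ distinguishes the interior of $K_C$ from its exterior. Within the larger squares $|u|,|v|<2r$, the sign of $v-H_{k,C}(u)$ does so. Thus both interior and exterior can be enumerated. Every boundary point is a limit of points from each, so these enumerations approximate the signed distance from above and from below. This proves b). ∎

### 5.3 Related Work

Exact solutions of Bellman's problem are known for special shapes. They include the strip and the so-called fat forests, for which see [FiWe04], as well as certain triangles [CoMo06, TeDo26]. Symmetric three-segment paths appear among the numerical candidates of Gibbs [Gibb16] for isosceles triangles. Bounding a length by a weighted sum of support inequalities, as in (4), is a calibration argument; Temerev and Doria [TeDo26] use calibration for the golden gnomon. Hiding all optimizers of a computable function by a convergent sum of bumps is the familiar way of proving Specker's theorem [Spec59].

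Discretization schemes for general forests have been proposed by Deng [Deng24]. Corollary 2.2 limits what any such scheme can achieve. It may produce escape paths of nearly optimal length, but it cannot in general approximate an optimal path with guaranteed error bounds.

Our bumps are $C^\infty$ but not analytic, and they need a curved boundary. This leaves the following

**Question 5.5.** Does every computable convex forest with real-analytic boundary have a computable shortest escape path? Does every convex polygon with computable vertices?

## References

[BdBP12] V. Brattka, M. de Brecht, A. Pauly: "Closed Choice and a Uniform Low Basis Theorem", pp. 986–1008 in *Annals of Pure and Applied Logic* vol. **163** (2012).

[Bell56] R. Bellman: "Minimization Problem", p. 270 in *Bull. Amer. Math. Soc.* vol. **62** (1956).

[Cane26] J. Canel: "Bellman's Forest Problem and Computability", arXiv:2609.31352 (2026).

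[CoMo06] P. Coulton, Y. Movshovich: "Besicovitch Triangles Cover Unit Arcs", pp. 79–88 in *Geometriae Dedicata* vol. **123** (2006).

[Deng24] Z. Deng: "A General Solution to Bellman's Lost-in-a-Forest Problem", arXiv preprint (2024).

[FiWe04] S.R. Finch, J.E. Wetzel: "Lost in a Forest", pp. 645–654 in *Amer. Math. Monthly* vol. **111** (2004).

[GePo74] J. Gerriets, G. Poole: "Convex Regions Which Cover Arcs of Constant Length", pp. 36–41 in *Amer. Math. Monthly* vol. **81** (1974).

[Gibb16] P. Gibbs: "Lost in an Isosceles Triangle", preprint (2016).

[JoSo72] C.G. Jockusch, R.I. Soare: "$\Pi^0_1$ Classes and Degrees of Theories", pp. 33–56 in *Trans. Amer. Math. Soc.* vol. **173** (1972).

[KKM29] B. Knaster, C. Kuratowski, S. Mazurkiewicz: "Ein Beweis des Fixpunktsatzes für $n$-dimensionale Simplexe", pp. 132–137 in *Fundamenta Mathematicae* vol. **14** (1929).

[KrLa57] G. Kreisel, D. Lacombe: "Ensembles récursivement mesurables et ensembles récursivement ouverts ou fermés", pp. 1106–1109 in *C. R. Acad. Sci. Paris* vol. **245** (1957).

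[LeZi08] S. Le Roux, M. Ziegler: "Singular Coverings and Non-Uniform Notions of Closed Set Computability", *Mathematical Logic Quarterly* vol. **54:5** (2008).

[Spec59] E. Specker: "Der Satz vom Maximum in der rekursiven Analysis", pp. 254–265 in *Constructivity in Mathematics* (A. Heyting, ed.), North-Holland (1959).

[TeDo26] A. Temerev, A. Doria: "The Exact Solution of Bellman's Lost-in-a-Forest Problem for the Golden Gnomon", arXiv:2607.24483 (2026).

[Weih00] K. Weihrauch: *Computable Analysis*, Springer (2000).
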